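\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rh}{\widehat{R}}
\newcommand{\Ri}{\widehat{R}_{\mathrm{ind}}}
\DeclareMathOperator{\fr}{fr}

\title{\Large Nearly Optimal Multicolor Induced Size-Ramsey Bounds\\ for Long Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced size-Ramsey number $\Ri(H,k)$ is the least number of edges in a graph that contains a monochromatic induced copy of $H$ however its edges are colored with $k$ colors. Let $H^\sigma$ be an $n$-vertex graph obtained from a graph of maximum degree $D$ by turning each edge into a path of length at least $2\log_D n$, where $n$ is large in terms of $k$ and $D$. We prove that $\Ri(H^\sigma,k)=O(4^kk^{18}D^2)n$, and that $\Ri(H^\sigma,k)=O(k^2(D+\log k)^2)n$ if $H^\sigma$ is bipartite. The base $4$ in the first bound and the exponent of $k$ in the second are best possible. Javadi, Kohayakawa and Miralaei had obtained $e^{O(k\log k)}D^9(\log D)n$ in general and $O(k^{342}\log^9(k)D^9\log D)n$ for even subdivisions. Our results are new even for cycles: they determine the exponential growth rate for odd cycles, and they give the upper bound conjectured by Wang and Wang for even cycles. For the non-induced size-Ramsey number of bipartite long subdivisions we obtain the bound $O(k^2(D+\log k))n$, which is sharp up to an absolute constant.
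\end{abstract}

\section{Introduction}

We write $G\longrightarrow(H)_k$ if every coloring of the edges of $G$ with $k$ colors produces a monochromatic copy of $H$. The \emph{size-Ramsey number}, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, is
\[
\Rh(H,k)=\min\{e(G): G\longrightarrow (H)_k\}.
\]
For fixed $k$, it is linear in the order of $H$ for paths~\cite{Beck}, bounded degree trees~\cite{FP} and cycles~\cite{HKL}, but not for all graphs of maximum degree three~\cite{RS}.

When the growth is linear, one may ask how the coefficient depends on $k$. For long paths the answer is $\Theta(k^2\log k)$, by an upper bound of Krivelevich~\cite{Kri} and a lower bound of Beke, Li and Sahasrabudhe~\cite{BLS}. Wang and Wang~\cite{WWeven} recently proved the same for long even cycles. For long odd cycles, the coefficient is at least $2^{k-1}$ by Javadi and Miralaei~\cite{JM}, and at most $e^{O(k)}$ by Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}.

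The \emph{induced size-Ramsey number} $\Ri(H,k)$ is defined in the same way, except that the monochromatic copy must be an induced subgraph of $G$. Haxell, Kohayakawa and \L uczak~\cite{HKL} proved that it is linear for cycles. The coefficients $O(k^{102})$ for even cycles and $e^{O(k\log k)}$ for odd cycles were obtained in~\cite{BDS}, and Wang and Wang~\cite{WWodd} reduced the latter to $e^{O(k)}$. For paths, Dragani\'c and Keevash~\cite{DK} obtained $O(k^3\log^2k)$; see also the work of Gir\~ao and Hurley~\cite{GH} on trees. In~\cite[Section~5]{WWeven} it is announced that Wang, Wang and Yu have proved $\Ri(P_n,k)=k^2(\log k)^{2+o(1)}n$. Conjecture~5.1 of that paper asserts the same estimate for long even cycles.

For $\sigma:E(H)\to\mathbb N$, let $H^\sigma$ denote the \emph{subdivision} of $H$ in which the edge $e$ becomes a path of length $\sigma(e)$, and put $n=v(H^\sigma)$. Pak~\cite{Pak} conjectured that $\Rh(H^\sigma,k)$ is linear in $n$ if $H$ has bounded maximum degree $D$ and each $\sigma(e)$ is at least a large multiple of $\log n$. Dragani\'c, Krivelevich and Nenadov~\cite{DKN} proved this. Javadi, Kohayakawa and Miralaei~\cite{JKM} proved the induced version with explicit coefficients. They showed that
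\[
\Ri(H^\sigma,k)=O(k^{342}\log^9(k)D^9\log D)n
\]
if every $\sigma(e)$ is even and exceeds $8\log_Dn+O_{k,D}(1)$, and that
\[
\Ri(H^\sigma,k)=e^{O(k\log k)}D^9(\log D)n
\]
if every $\sigma(e)$ exceeds $12\log_Dn+O_{k,D}(1)$. Our main theorem improves both bounds, under weaker assumptions.

\begin{theorem}\label{thm:ind}
Let $k,D\geq2$ and $n\geq n_0(k,D)$. Let $H^\sigma$ be an $n$-vertex subdivision of a graph $H$ of maximum degree at most $D$.
\begin{itemize}
\item[\rm(i)] If every $\sigma(e)$ is even and at least $4\log_Dn$, then
\[\Ri(H^\sigma,k)=O\big(k^2(\log k)(D+\log k)\big)n.\]
\item[\rm(ii)] If $H^\sigma$ is bipartite and every $\sigma(e)$ is at least $2\log_Dn$, then
\[\Ri(H^\sigma,k)=O\big(k^2(D+\log k)^2\big)n.\]
\item[\rm(iii)] If every $\sigma(e)$ is at least $2\log_Dn$, then
\[\Ri(H^\sigma,k)=O\big(4^kk^{16}(D+k)^2\big)n.\]
\end{itemize}
\end{theorem}

The same proof applies to the non-induced problem. Here the coefficients in~\cite{JKM} are $O(k^{34}D^5\log D)$ for even subdivisions and $O(2^{34k}k^6\log^5(k)D^5\log D)$ in general. The companion paper~\cite{JKM2} gives $k^{400D\log D}$ for bipartite subdivisions.

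\begin{theorem}\label{thm:non}
Let $k,D,n$ and $H^\sigma$ be as in Theorem~\ref{thm:ind}, with every $\sigma(e)$ at least $2\log_Dn$. Then $\Rh(H^\sigma,k)=O(4^kk^{12}(D+k))n$. If $H^\sigma$ is bipartite, then
\[\Rh(H^\sigma,k)=O\big(k^2(D+\log k)\big)n.\]
\end{theorem}

These results should be compared with the following lower bounds. They come from variants of standard colorings and are proved in the appendix.

\begin{proposition}\label{prop:lower}
Let $k\geq 2$, let $H$ be connected with maximum degree $D\geq2$, and let $H^\sigma$ have $n$ vertices, with every $\sigma(e)\geq6$. Then $\Rh(H^\sigma,k)=\Omega(k^2D)n$. If $H^\sigma$ is not bipartite, then $\Rh(H^\sigma,k)=\Omega(4^kD)n$.
\end{proposition}

Thus the base $4$ is optimal in both theorems, and the linear dependence on $D$ is optimal in Theorems~\ref{thm:ind}(i) and~\ref{thm:non}. Together with~\cite{BLS}, the proposition also shows that the bipartite bound in Theorem~\ref{thm:non} is sharp up to an absolute constant, for instance when $H^\sigma$ is connected, has maximum degree $D$ and contains a path on $n/2$ vertices. Taking $H$ to be a triangle gives the following.

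\begin{corollary}\label{cor:cycles}
Let $k\geq2$ and $n\geq n_0(k)$. If $n$ is even, then $\Ri(C_n,k)=O(k^2\log^2k)n$. If $n$ is odd, then both $\Rh(C_n,k)$ and $\Ri(C_n,k)$ are $4^{k+O(\log k)}n$.
\end{corollary}

The first statement proves the upper bound in~\cite[Conjecture~5.1]{WWeven}. The lower bound in that conjecture would follow from the announced result on paths, which we do not use.

The proofs in~\cite{BDS,JKM,WWodd} place small Ramsey gadgets on the edges of a random hypergraph. Our host is just a sparse random graph, and the argument has three parts.

First, we give an invariant under which a small induced subgraph can be extended, pruned and closed up by paths. The submodularity argument follows Friedman and Pippenger~\cite{FP}, and the pruning is the roll-back technique used in~\cite{DKN}. The function to which we apply them is of a different kind, and resembles Hrushovski's predimension~\cite{Hru}. The first induced analogue of the Friedman--Pippenger theorem is due to Gir\~ao and Hurley~\cite{GH}, by another method. From~\cite{BDS,JKM} we take the idea of joining two trees far from their early levels and using the girth to exclude the remaining chords.

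Second, since the invariant handles only a tiny fraction of $H^\sigma$ at a time, we embed in batches. After each batch we delete its neighborhood, split what is left into expanders, and extend all unfinished paths into each of them. Deleting the vertices that could create chords, with a global count of the lost edges, also appears in the outline of the Wang--Wang--Yu argument for paths~\cite[Section~5]{WWeven}, and our accounting follows that idea.

Third, for non-bipartite subdivisions we find a monochromatic subgraph of small maximum degree that is far from bipartite. For this we make the classical pigeonhole argument on $2^k$ sign patterns robust, using Gaussian rounding of the type familiar from~\cite{KMS}.

\subsection*{Conventions and notation}
We write $v(G)$ and $e(G)$ for the order and size of $G$, and $e_G(A)$ for the number of edges of $G$ with both ends in $A$. For sets $A,B$, not necessarily disjoint, $e_G(A,B)$ counts the ordered pairs $(a,b)\in A\times B$ with $ab\in E(G)$. An \emph{arc} $uv$ is an edge directed towards its \emph{head} $v$. A walk $v_0\dots v_t$ is \emph{non-backtracking} if $v_{i-1}\neq v_{i+1}$ for all $0<i<t$. Logarithms without a base are natural.

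Throughout the proofs, $k$ and the degree bounds are fixed and $n\to\infty$. A \emph{constant} may depend on these fixed parameters unless it is called absolute. The symbols $O$ and $\Omega$ hide absolute constants, whereas $O_*$ hides arbitrary constants.

\section{Tools}

We use two standard forms of Chernoff's inequality. If $X$ is binomial with mean $\lambda$, then
\begin{equation}\label{eq:chernoff}
\mathbb P(X\geq t)\leq(e\lambda/t)^t\quad\text{for }t\geq\lambda,\qquad\text{and}\qquad \mathbb P(X\leq\lambda/2)\leq e^{-\lambda/8}.
\end{equation}
Also, a centered Gaussian variable $g$ of variance at most $b$ satisfies $\mathbb P(|g|\geq t)\leq2e^{-t^2/(2b)}$.

For a graph $R$ and $S\subseteq V(R)$, let $\fr_R(S)$ be the least number of edges whose removal makes $R[S]$ bipartite. If $\mu$ is either of the set functions $e_R$ and $\fr_R$, then for all $X\subseteq S$ the definitions give
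\begin{align}
\mu(S)&\leq\mu(X)+\mu(S\setminus X)+e_R(X,S\setminus X),\label{eq:split}\\
\mu(S)&\leq\mu(S\setminus X)+\sum_{v\in X}\deg_{R[S]}(v).\label{eq:delete}
\end{align}

\section{Host graph}

We treat a \emph{bipartite case} and a \emph{general case}, each in an induced and a non-induced version. Fix integers $D_1,D_2\geq2$. Except in the induced bipartite case, we assume that $D_1=D_2=D$. Put
\[\ell=\lceil4\log n/\log(D_1D_2)\rceil.\]
An $n$-vertex subdivision $H^\sigma$ is \emph{admissible} if every $\sigma(e)\geq\ell$ and the following holds. In the bipartite case, $H^\sigma$ has a bipartition $(X_1,X_2)$ in which the degrees in $X_i$ are at most $D_i$. In the general case, all its degrees are at most $D$.

Let $C$ be a sufficiently large absolute constant divisible by $100$, and let $L=\sqrt C$. The parameters $q_1,q_2,d,N$ are given in Table~\ref{tab}, where $q=\min\{q_1,q_2\}$.

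\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
 & Bipartite case & General case\\ \hline
$q_i$ & $D_i+\lceil\log k\rceil$ & $D+k$\\
$d$ & $Ck$ & $C2^kk^4$\\
$N$, induced version & $Cdn$ & $Ck^8dn$\\
$N$, non-induced version & $\lceil Cdn/q\rceil$ & $\lceil Ck^4dn/q\rceil$
\end{tabular}
\caption{Parameters of the host graph.}\label{tab}
\end{table}

In the bipartite case, let $V$ be the disjoint union of sets $V_1$ and $V_2$ with $|V_1|=q_2N$ and $|V_2|=q_1N$. In the general case, let $V=V_1=V_2$ be a single set of size $qN$. Give each $v\in V_i$ the weight $\omega(v)=q_i$, let $\omega(A)$ be the total weight of a set $A$, and put
\[
M=q_1q_2N=\omega(V_1)=\omega(V_2),\qquad p=\frac dN,\qquad \rho=\frac dM=\frac p{q_1q_2}.
\]

\begin{lemma}\label{lem:host}
There are constants $\Delta\geq2\max\{q_1,q_2\}$ and $0<\eta<1$ such that, for large $n$, there is a graph $G$ on $V$, with all edges between $V_1$ and $V_2$, that has the following properties.
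\begin{itemize}
\item[\rm(P1)] $|V|\leq\Delta n$, all degrees are at most $\Delta$, and the girth exceeds $\log\log n$.
\item[\rm(P2)] $e_G(W)\leq1.1|W|$ whenever $|W|\leq\eta n$.
\item[\rm(P3)] $e_G(A,B)\leq16\rho\,\omega(A)\omega(B)+L(\omega(A)+\omega(B))$ for all $A,B\subseteq V$.
\item[\rm(P4)] $e(G)\leq2dM$. In the bipartite case, $e(G)\geq dM/2$. In the general case, any $2^k$ disjoint sets $A_j$ of total size at least $|V|/2$ satisfy $\sum_je_G(A_j)\geq2^{-k}dM/100$.
\end{itemize}
\end{lemma}

\begin{proof}
Include each possible edge between $V_1$ and $V_2$ independently with probability $p$. If $\eta$ is small, then the probability that some set of size $w\leq\eta n$ violates (P2) is at most
\[(e|V|/w)^w(2wp)^{1.1w}\leq\big(O_*(1)(w/n)^{0.1}\big)^w,\]
and the sum of these terms is $o(1)$.

For (P3), fix $w=\omega(A)+\omega(B)\geq 1$ and put $x=w/M\leq4$. Let $y=(x/4)^{1/q}$. Since $|V|\leq2M/q$, the number of pairs $(A,B)$ with this value of $w$ is at most
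\[
y^{-w}\prod_{v\in V}(1+y^{\omega(v)})^2\leq y^{-w}e^{2|V|y^q}\leq(4e/x)^{w/q}.
\]
The number of edges joining $A$ to $B$ is at least $e_G(A,B)/2$. It is binomial with mean at most $\lambda=\rho\,\omega(A)\omega(B)\leq dxw/4$. By~\eqref{eq:chernoff} with $t=8\lambda+Lw/2$, the pair violates (P3) with probability at most $\min\{e^{-1},dx\}^{Lw/2}$. Note that $d\leq C^q$. If $x\geq d^{-2}$, then $w$ is linear in $n$ and the total failure probability for this $w$ is at most $(4eC^2e^{-L/2})^w\leq2^{-w}$. If $x<d^{-2}$, it is at most $(4ex^{L/4-1})^w\leq x^w$. These bounds sum to $o(1)$.

With probability $1-o(1)$, the number of edges is $(1+o(1))dM$ in the bipartite case and $(1/2+o(1))dM$ in the general case. In the latter case, for fixed sets $A_j$ as in (P4), the binomial variable $\sum_je(A_j)$ has mean at least $2^{-k}dM/9=Ck^4q|V|/9$ by convexity. There are at most $(2^k+1)^{|V|}$ choices of the sets. So, by~\eqref{eq:chernoff}, with probability $1-o(1)$ all these sums are at least $2^{-k}dM/18$.

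Finally, delete an edge from each cycle of length at most $\log\log n$, and delete all edges at vertices of degree above $\Delta$. If $\Delta$ is a large constant, then the expected number of deleted edges is at most $N/10$. Hence with positive probability all the above events hold and at most $N$ edges are deleted. The resulting graph satisfies (P1)--(P4).
\end{proof}

We fix this graph $G$ and prove the following.

\begin{theorem}\label{thm:tech}
For large $n$ and every $k$-coloring of $E(G)$, one color class contains a copy of every admissible graph. In the induced version, these copies are induced subgraphs of $G$.
\end{theorem}

Since $e(G)\leq2dq_1q_2N$, Theorems~\ref{thm:ind} and~\ref{thm:non} follow by reading off Table~\ref{tab}. For Theorem~\ref{thm:ind}(i) we take $(D_1,D_2)=(D,2)$, which is possible because all vertices of $H$ can be placed in $X_1$. In all other statements we take $D_1=D_2=D$.

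\section{Expanding blocks}

Until the end of Section~\ref{sec:embed}, $R$ is an arbitrary spanning subgraph of $G$; later it will be monochromatic. No constant depends on $R$. Put $\mu=e_R$ in the bipartite case and $\mu=\fr_R$ in the general case.

\begin{definition}
A nonempty set $S\subseteq V$ is a \emph{block} if
\begin{itemize}
\item[(B1)] $\deg_{R[S]}(v)\geq3\omega(v)$ for every $v\in S$,
\item[(B2)] $e_R(X,S\setminus X)\geq|X||S\setminus X|/|V|$ for every $X\subseteq S$, and
\item[(B3)] $\mu(S)\geq|S|$.
\end{itemize}
\end{definition}

By (B1), (P1) and (P2), every block $S$ satisfies
\begin{equation}\label{eq:blocksize}
|S|>\eta n\qquad\text{and}\qquad|S\cap V_i|\geq\eta n/(2\Delta)\quad(i=1,2).
\end{equation}
In particular, a family of disjoint blocks has $O_*(1)$ members. We find blocks by the usual device of an extremal choice. For $a\geq3$, let
\[\Psi_a(S)=\mu(S)-a\,\omega(S)-|S|^2/|V|.\]

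\begin{lemma}\label{lem:decomp}
Every $Y\subseteq V$ contains a family $\mathcal S$ of disjoint blocks, possibly empty, such that $\Psi_a(S)\geq0$ for all $S\in\mathcal S$ and $\sum_{S\in\mathcal S}\Psi_a(S)\geq\Psi_a(Y)$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal S$ of disjoint nonempty subsets of $Y$ that maximizes $\sum_{S\in\mathcal S}\Psi_a(S)$, and let $S\in\mathcal S$. Discarding $S$ cannot increase the sum, so $\Psi_a(S)\geq0$, which gives (B3). Removing one vertex from $S$ cannot increase it, which gives (B1) by~\eqref{eq:delete}. Splitting $S$ into $X$ and $S\setminus X$ cannot increase it, which gives (B2) by~\eqref{eq:split}.
\end{proof}

In a block, any two large sets of arcs are joined by a walk whose length is known in advance.

\begin{lemma}\label{lem:walk}
For every constant $\alpha>0$ there is an even constant $t\geq4$ with the following property. Let $S$ be a block, and let $E$ and $E'$ be sets of at least $\alpha n$ arcs of $R[S]$ with heads in $V_1$. Then $R[S]$ has a non-backtracking walk $v_0\dots v_t$ with $v_0v_1\in E$ and $v_tv_{t-1}\in E'$.
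\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$, $A\subseteq S\cap V_i$ and $B\subseteq S\cap V_j$. Write $\bar A=(S\cap V_i)\setminus A$ and $\bar B=(S\cap V_j)\setminus B$, and put $b=e_R(A,\bar B)+e_R(\bar A,B)$. We first show that
\begin{equation}\label{eq:two}
\min\{|A|,|\bar A|\}=O_*(b).
\end{equation}
By (B2) and~\eqref{eq:blocksize}, every $X\subseteq S$ with $|X|\leq|S|/2$ satisfies $|X|=O_*(e_R(X,S\setminus X))$. In the bipartite case, $b$ is the number of edges of $R[S]$ leaving $A\cup B$, so~\eqref{eq:two} follows.

In the general case, partition $S$ into $A\cap B$, $\bar A\cap\bar B$ and $A\triangle B$. Every edge between two of these parts is counted by $b$, so the two smaller parts have size $O_*(b)$. This gives~\eqref{eq:two} unless $A\triangle B$ is the largest part. In that event, delete the edges meeting the other two parts, and the at most $b$ edges inside $A\setminus B$ or inside $B\setminus A$. What remains is bipartite, so (B3) gives $|S|=O_*(b)$. This proves~\eqref{eq:two}.

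The number $m$ of arcs of $R[S]$ with heads in $V_i$ does not depend on $i$. For a set $F$ of such arcs, let $\Gamma F$ consist of the arcs $vw$ of $R[S]$ for which $uv\in F$ for some $u\neq w$. Call a vertex \emph{partial} for $F$ if some but not all arcs entering it belong to $F$, and let $\pi(F)$ count these vertices. If exactly one arc of $F$ enters $v$, then all but one of the arcs leaving $v$ are in $\Gamma F$. If at least two enter, then all of them are. As degrees are at least three, $|\Gamma F|\geq|F|+\pi(F)$. Hence
\[\gamma:=|\Gamma^2F|-|F|\geq\pi(F)+\pi(\Gamma F).\]

Let $A$ and $B$ be the sets of heads of $F$ and of $\Gamma F$. An arc from $A$ to $\bar B$ starts at a vertex partial for $F$, and an arc from $\bar A$ to $B$ ends at a vertex partial for $\Gamma F$. So $b\leq\Delta\gamma$. Also $|F|\leq\Delta|A|$ and $m-|F|\leq\Delta(|\bar A|+\pi(F))$. By~\eqref{eq:two},
\[\min\{|F|,m-|F|\}=O_*(\gamma).\]
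Thus the nondecreasing sequence $|E|,|\Gamma E|,|\Gamma^2E|,\dots$ gains a constant multiple of $n$ every two steps until it exceeds $m-\alpha n$. Since $m=O_*(n)$, we have $|\Gamma^{t-1}E|>m-\alpha n$ for a suitable even constant $t\geq 4$. The arcs of $\Gamma^{t-1}E$ and the reverses of the arcs of $E'$ all have heads in $V_2$, so these two sets meet.
\end{proof}

\section{Extending good subgraphs}

In this section $G'$ is any induced subgraph of $G$. All sets, subgraphs and blocks are assumed to lie in $G'$, and distances are measured in $G'$. For a subgraph $T$ and a vertex set $W$, put
\[
f_T(W)=4|W\setminus V(T)|+|W\cap V(T)|-3\big(e_G(W)-e_T(W)\big).
\]
The last bracket counts the edges of $G-E(T)$ inside $W$, so $f_T$ is submodular. By (P2),
\begin{equation}\label{eq:flower}
f_T(W)\geq0.7|W|-3v(T)\qquad\text{whenever }|W|\leq\eta n.
\end{equation}

\begin{definition}
A subgraph $T$ is \emph{good} in $G'$ if $f_T(W)\geq0$ for all $W\subseteq V(G')$ with $|W|\leq\eta n$.
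\end{definition}

The graph with no vertices is good, by~\eqref{eq:flower}.

\begin{lemma}\label{lem:good}
Let $T$ be good in $G'$.
\begin{itemize}
\item[\rm(a)] $T$ is an induced subgraph of $G$.
\item[\rm(b)] If $\deg_T(u)\leq1$, then $T-u$ is good in $G'$.
\item[\rm(c)] If $U\subseteq V(T)$, then $T-U$ is good in $G'-U$.
\item[\rm(d)] Suppose that $v(T)\leq\eta n/100$, that $v\in V(T)$, and that $vu_1,vu_2$ are distinct edges of $G'$ not in $T$. Then one of them can be added to $T$ as a pendant edge so that the result is good.
\end{itemize}
\end{lemma}

\begin{proof}
If $u,v\in V(T)$ and $uv\in E(G)\setminus E(T)$, then $f_T(\{u,v\})=-1$. This proves (a). In (b), the value on $W$ changes only if $u\in W$, and then it gains $3$ from the vertex and loses at most $3$ from its edge. In (c), the values on sets avoiding $U$ do not change.

For (d), note that $u_1,u_2\notin V(T)$ by (a). Adding $vu_i$ lowers $f_T(W)$ by $3$ if $u_i\in W$ and $v\notin W$, and leaves it unchanged otherwise. Suppose that both choices fail. Then there are sets $W_i$ of size at most $\eta n$ with $u_i\in W_i$, $v\notin W_i$ and $f_T(W_i)\leq2$. By~\eqref{eq:flower}, $|W_i|\leq\eta n/10$. Submodularity and goodness give $f_T(W_1\cup W_2)\leq4$. Therefore
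\[f_T(W_1\cup W_2\cup\{v\})\leq4+1-6<0,\]
a contradiction.
\end{proof}

By (d) and (B1), we can grow trees inside any block $S$ while keeping $T$ good. Precisely, as long as $v(T)\leq\eta n/100$, a pendant edge of $R[S]$ can be added at any $v\in V(T)\cap S$ with $\deg_T(v)\leq2\omega(v)$. We use this without further comment. The next lemma allows us to close cycles as well.

\begin{lemma}\label{lem:far}
Let $T$ be good with $v(T)\leq\eta n/100$. There is a set $Z\supseteq V(T)$ with $|Z|\leq18v(T)$ and the following property. Let $P$ be a path with $7v(P)\leq\log\log n$, and let $Q\subseteq V(P)$ consist of vertices at distance at least $7$ from $Z$. If $T\cup(P-Q)$ is good, then so is $T\cup P$.
\end{lemma}

\begin{proof}
Choose $Z\supseteq V(T)$ with $|Z|\leq\eta n$ to minimize $f_T(Z)-|Z|/2$. Comparing with $V(T)$ and using~\eqref{eq:flower}, we get $0.2|Z|-3v(T)\leq v(T)/2$. So $|Z|\leq18v(T)$.

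Put $T'=T\cup P$. Suppose that $T'$ is not good, and let $W$ be a smallest set with $f_{T'}(W)<0$. Then $f_T(W)<3v(P)$, and~\eqref{eq:flower} shows that $|W\cup Z|\leq\eta n$. If $Y$ is a union of components of $G[W\setminus Z]$, then the choice of $Z$ gives
\begin{equation}\label{eq:comp}
\begin{split}
f_T(W)-f_T(W\setminus Y)&=4|Y|-3e_G(Y)-3e_G(Y,W\cap Z)\\
&\geq f_T(Z\cup Y)-f_T(Z)\geq|Y|/2.
\end{split}
\end{equation}
Taking $Y=W\setminus Z$ and using $f_T(W\cap Z)\geq0$, we obtain $|W\setminus Z|<6v(P)$. By the girth condition, $(W\setminus Z)\cup V(P)$ induces a forest.

Since $T\cup(P-Q)$ is good, $W$ meets $Q$. Let $Y$ be a component of $G[W\setminus Z]$ that meets $Q$. If $Y$ has a neighbor in $Z$, then $|Y|\geq7$. Otherwise, the first line of~\eqref{eq:comp} equals $4|Y|-3(|Y|-1)$. In both cases $f_T(W)-f_T(W\setminus Y)\geq3$.

Two subtrees of a forest intersect in a subtree, so $Y\cap V(P)$ spans a subpath of $P$. This subpath is disjoint from $T$, and it has one more vertex than it has edges. Hence
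\[f_{T'}(W)-f_{T'}(W\setminus Y)\geq f_T(W)-f_T(W\setminus Y)-3\geq0.\]
Thus $f_{T'}(W\setminus Y)<0$, contrary to the choice of $W$.
\end{proof}

We now fix the remaining constants. Let $\alpha=\eta/1000$ and take $t$ from Lemma~\ref{lem:walk}. Choose an even constant $h$ so large that $s=\lceil2^{1-h}\alpha n\rceil$ satisfies
\begin{equation}\label{eq:s}
180\Delta^{t+10}s\leq\alpha n,
\end{equation}
and put $\tau=2h+t-2$. Note that $\tau$ is an even constant and that $n=O_*(s)$.

\begin{lemma}\label{lem:connect}
Let $T$ be good with $v(T)\leq10\Delta^2s$, and let $S$ be a block.
\begin{itemize}
\item[\rm(a)] For each $i\in\{1,2\}$, some new vertex of $S\cap V_i$ can be added to $T$ as an isolated vertex so that the result is good.
\item[\rm(b)] Let $A,A'\subseteq V(T)\cap S\cap V_1$ be disjoint sets of $s$ vertices, each of degree at most one in $T$. Then $R[S]$ has a path $P$ of length $\tau$ from $A$ to $A'$, with no inner vertex in $T$, such that $T\cup P$ is good.
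\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the set given by Lemma~\ref{lem:far} for $T$, so $|Z|\leq180\Delta^2s$. By~\eqref{eq:blocksize} and~\eqref{eq:s}, some $v\in S\cap V_i$ has distance at least $7$ from $Z$. Part (a) follows by taking $P$ and $Q$ to consist of $v$ alone.

For (b), grow a complete binary tree of depth $h$ in $R[S]$ from every vertex of $A\cup A'$. This is possible because the resulting graph has at most $10\alpha n=\eta n/100$ vertices. The trees at $A$ have at least $2\alpha n$ leaves in total, all in $V_1$, and so do the trees at $A'$. By~\eqref{eq:s}, at most $\alpha n$ vertices are within distance $t+7$ of $Z$. Let $E$ and $E'$ be the sets of tree arcs that enter the other leaves, on the two sides respectively.

Take the walk $v_0\dots v_t$ given by Lemma~\ref{lem:walk}, and prolong it at both ends through the trees to their roots. We get a non-backtracking walk $P$ of length $\tau$, which is a path by the girth condition. The vertices of $Q=\{v_2,\dots,v_{t-2}\}$ have distance at least $7$ from $Z$. The graph $P-Q$ consists of two paths from a root to a leaf, so $T\cup(P-Q)$ is good by Lemma~\ref{lem:good}(b). Now apply Lemma~\ref{lem:far}.
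\end{proof}

The embedding uses the following two operations. In both, the vertices of the new path lie outside $T$, except for the specified leaves.

\begin{lemma}\label{lem:ops}
Let $T$ be good with $v(T)\leq2s$, and let $S$ be a block.
\begin{itemize}
\item[\rm(a)] Let $x,y\in S$ be distinct leaves of $T$, and let $\lambda$ be an integer with $\ell-\sqrt{\log n}\leq\lambda\leq2\ell$. In the bipartite case, assume that $\lambda$ is even exactly when $x$ and $y$ lie in the same class. Then an $x$--$y$ path of length $\lambda$ in $R[S]$ can be added to $T$ so that the result is good.
\item[\rm(b)] Let $S'\subseteq S$ be a block, and let $X\subseteq S$ be a set of $j$ leaves of $T$, where $1\leq j\leq s$. Then, at some $x\in X$, one can add a pendant path in $R[S]$ that ends at a new vertex of $S'$ and has length at most $\log_2(n/j)+\tau+3$, so that the result is good.
\end{itemize}
\end{lemma}

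\begin{proof}
(a) Let $r$ be the least integer with $(4q_1q_2)^r\geq s$. Since $4r\leq4\log n/\log(4D_1D_2)+4$, the number $\lambda'=\lambda-4r-\tau$ tends to infinity with $n$. Grow pendant paths from $x$ and $y$, of total length $\lambda'$, that both end in $V_1$. In the bipartite case, this is possible by the parity assumption.

From each of the two ends, grow a tree of depth $2r$ in which the numbers of children alternate between $2q_1$ and $2q_2$. Each tree has at least $s$ leaves, all in $V_1$, and at most $2\Delta^2s$ vertices. Lemma~\ref{lem:connect}(b) joins a leaf of one tree to a leaf of the other. This creates an $x$--$y$ path of length $\lambda'+4r+\tau=\lambda$. Remove all other new vertices using Lemma~\ref{lem:good}(b).

(b) Add a pendant edge at each vertex of $X\setminus V_1$, so that we have $j$ leaves in $V_1$. From these, grow complete binary trees of the least even depth that gives at least $s$ leaves in total. This depth is at most $\log_2(s/j)+2$, and we have added at most $9s$ vertices. Next add $s$ isolated vertices of $S'\cap V_1$ by Lemma~\ref{lem:connect}(a). Join one of them to one of the leaves by Lemma~\ref{lem:connect}(b), and remove the unused new vertices as before.
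\end{proof}

\section{Embedding the subdivision}\label{sec:embed}

Let $N^*(u)=N_G(u)\cup\{u\}$ in the induced version and $N^*(u)=\{u\}$ in the non-induced version. Put $N^*(U)=\bigcup_{u\in U}N^*(u)$. This section is devoted to the following lemma. Its hypotheses do not involve the small constants $\eta$ and $s/n$, which affect only the number of rounds in the proof.

\begin{lemma}\label{lem:embed}
Let $S_0$ be a block, and suppose that $S_1\subseteq S_0$ satisfies $\mu(S_1)>8\omega(S_1)$ and
\begin{equation}\label{eq:cost}
\sum_{v\in N^*(u)\cap S_1}\deg_{R[S_1]}(v)\leq\frac{\mu(S_1)}{6n}\qquad\text{for every }u\in S_1.
\end{equation}
Then $R$ contains a copy of every admissible graph. In the induced version, the copy is induced in $G$.
\end{lemma}

Let $H^\sigma$ be admissible. If it has isolated vertices, replace them by a single path on $2n$ vertices; the new graph contains the old one as an induced subgraph. Next, by regarding some vertices of degree two as vertices of $H$, we may assume that $\ell\leq\sigma(e)<2\ell$ for every $e$. Now $v(H^\sigma)\leq3n$, and $H$ has $O_*(n/\log n)$ vertices and edges. Partition $E(H)$ into \emph{batches} $E_1,\dots,E_r$, where $r=O_*(1)$, so that $\sum_{e\in E_i}\sigma(e)\leq s$ for each $i$.

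Each vertex $a$ of $H$ will have an image in $G$. A \emph{leg} at $a$ is a tree joined to this image by one edge, and the \emph{depth} of a vertex of the leg is its distance from the image along the leg. For each edge $e$ incident with $a$ we keep two legs at $a$, called \emph{main} and \emph{spare}. A \emph{link} for $e=ab$ is a path in $R$ joining a leg for $e$ at $a$ to a leg for $e$ at $b$, such that its length and the depths of its ends add up to $\sigma(e)$. A leg is \emph{free} until a link is attached to it.

We proceed in rounds $0,1,\dots,r$. Between rounds, we have a set $U$, a forest $T\subseteq R$ and a family $\mathcal S$ with the following properties.
\begin{itemize}
\item[(A1)] $U$ is the set of inner vertices of the links built so far. These links are disjoint.
\item[(A2)] $T$ consists of the images of the vertices of $H$ and their pairwise disjoint legs. It is good in $G-U$ and has $o(n)$ vertices.
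\item[(A3)] $\mathcal S$ is a nonempty family of disjoint blocks, all disjoint from $N^*(U)$.
\item[(A4)] For every $S\in\mathcal S$, every free leg has a designated leaf of $T$ in $S$, called its \emph{tip} in $S$.
\item[(A5)] At most $O_*(n/\log^2n)$ legs are marked \emph{late}. All tips of the other legs have depth $O_*(\log\log n)$.
\end{itemize}
The implied constants may grow from round to round, which is harmless as $r=O_*(1)$.

To start, let $U=\emptyset$ and $\mathcal S=\{S_0\}$. Use Lemma~\ref{lem:connect}(a) to place the vertices of $H$ in $S_0$, sending those in $X_i$ to $V_i$ in the bipartite case. Then create each leg by adding one pendant edge in $R[S_0]$. This is possible because $2D_i\leq2q_i$.

Round $i$ has three phases. In the first two we work in $G'=G-U$, and $T$ stays good with at most $s+o(n)\leq2s$ vertices.

\subsection{Phase 1. Linking a batch}
In round $0$ we do nothing and put $U_0=\emptyset$. For $i\geq1$, choose any $S\in\mathcal S$. For each $e\in E_i$ neither of whose main legs is late, apply Lemma~\ref{lem:ops}(a) to the tips of these legs in $S$, and add a link for $e$ to $T$. By (A5), the required length is in the permitted range. In the bipartite case it has the correct parity, because the images respect the bipartition. Let $U_i$ be the set of inner vertices of the new links, so $|U_i|\leq s$.

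\subsection{Phase 2. Moving the tips}
In round $0$, apply Lemma~\ref{lem:decomp} with $a=3$ to $S_1$. In round $i\geq1$, apply it to $S\setminus N^*(U_i)$ for every $S\in\mathcal S$. Let $\mathcal S'$ be the family of all resulting blocks.

All blocks created in this way lie in $S_1$, and hence so does $U\cup U_i$. Moreover, $|U\cup U_i|\leq3n$. Applying Lemma~\ref{lem:decomp}, \eqref{eq:delete} and~\eqref{eq:cost} in all rounds so far, we obtain
\[
\sum_{S'\in\mathcal S'}\Psi_3(S')\geq\Psi_3(S_1)-3n\cdot\frac{\mu(S_1)}{6n}\geq\frac{\mu(S_1)}2-4\omega(S_1)>0.
\]
So $\mathcal S'$ is nonempty.

We now give every free leg a tip in every new block. For each free leg and each $S\in\mathcal S$, grow a binary tree of constant depth in $R[S]$ from its tip in $S$. Assign distinct leaves of this tree to the blocks of $\mathcal S'$ contained in $S$.

Fix $S'\in\mathcal S'$, contained in $S\in\mathcal S$. Apply Lemma~\ref{lem:ops}(b) repeatedly, each time to the set of leaves that are assigned to $S'$ and have not yet been extended. The end of each new path becomes the tip of its leg in $S'$. When $j$ leaves remain, the path has length at most $\log_2(n/j)+\tau+3$. As there are $O_*(n/\log n)$ legs, these lengths sum to $O_*(n\log\log n/\log n)=o(n)$.

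Mark a leg late if it is extended when $j\leq n/\log^2n$. Every other extension has length $O_*(\log\log n)$. Since $|\mathcal S'|=O_*(1)$, property (A5) is preserved, and the legs gain $o(n)$ vertices in all.

\subsection{Phase 3. Removing the batch}
Replace $U$ by $U\cup U_i$, $T$ by $T-U_i$, and $\mathcal S$ by $\mathcal S'$. By Lemma~\ref{lem:good}(c), the new forest $T$ is good in the new graph $G-U$. Thus (A1)--(A5) hold again.

\subsection{Completing the embedding}
After round $r$, call a vertex of $H$ \emph{bad} if any of its legs, main or spare, is late. Every edge of $H$ with no bad end received a link in its round. By (A5), there are $O_*(n/\log^2n)$ other edges, and their paths have total length $o(n)$.

Choose $S\in\mathcal S$. Give every bad vertex a new image in $S$ and new legs, exactly as at the start. For each edge with a bad end, add a link by Lemma~\ref{lem:ops}(a), using a new leg at each bad end and the spare leg at an end that is not bad. These spare legs are free and not late, so the lemma applies.

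Let $J\subseteq R$ be the union of the final graph $T$ and all earlier links. For every edge of $H$, take its most recent link together with the two paths that lead from it through the legs to the images. The union is a copy of $H^\sigma$. It is induced in $J$, because the legs are disjoint trees and every link has an inner vertex.

It remains to check, in the induced version, that $J$ is induced in $G$. Let $u,v\in V(J)$ be adjacent in $G$, where the last insertion of $v$ into $T$ was no earlier than that of $u$. At that moment $v$ was taken from a block disjoint from $N^*(U)$, so $u\notin U$. Hence $u$ and $v$ both belonged to the good graph $T$, and $uv\in E(T)$ by Lemma~\ref{lem:good}(a). Neither vertex was discarded afterwards, so $uv\in E(J)$. This proves Lemma~\ref{lem:embed}.\qed

\section{Proof of Theorem~\ref{thm:tech}}

Fix a $k$-coloring of $E(G)$. It suffices to find a monochromatic spanning subgraph $R$ and sets $S_0,S_1$ as in Lemma~\ref{lem:embed}.

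\subsection{The bipartite case}
Let $R$ be the largest color class. By (P4), $e(R)\geq CM/2=C\omega(V)/4$, so $\Psi_{C/5}(V)>0$. Lemma~\ref{lem:decomp} gives a block $S_0$ with
\[\mu_0:=e_R(S_0)\geq C\omega(S_0)/5.\]
Write $\delta(v)=\deg_{R[S_0]}(v)$, and let $F=\{v\in S_0:\delta(v)>\rho\mu_0\omega(v)\}$. Then $\omega(F)\leq2/\rho$, so (P3) gives
\[e_G(F,S_0)\leq(32+2L)\omega(S_0)\leq\mu_0/4.\]
Hence $S'=S_0\setminus F$ satisfies $\mu(S')\geq3\mu_0/4$.

In the non-induced version we take $S_1=S'$. Then $\mu(S_1)>8\omega(S_1)$, and every $u\in S_1$ has $\delta(u)\leq\rho q\mu_0\leq\mu_0/(Cn)$, which gives~\eqref{eq:cost}.

In the induced version, put $c(u)=\sum_{v\in N^*(u)\cap S'}\delta(v)$. For $0\leq y\leq\rho\mu_0$, let $A_y=\{v\in S':\delta(v)>y\omega(v)\}$, so that $\int_0^{\rho\mu_0}\omega(A_y)\,dy\leq2\mu_0$. Every edge $uv$ of $G$ has $\omega(u)\omega(v)=q_1q_2=p/\rho$. Therefore, by (P3),
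\begin{align*}
\sum_{u\in S'}\delta(u)c(u)&=\sum_{u\in S'}\delta(u)^2+q_1q_2\int_0^{\rho\mu_0}\!\!\int_0^{\rho\mu_0}e_G(A_y,A_z)\,dy\,dz\\
&\leq2p\mu_0^2+(64+4L)p\mu_0^2\leq5Lp\mu_0^2.
\end{align*}
Let $S_1=\{u\in S':c(u)\leq20Lp\mu_0\}$. The sum of $\delta(u)$ over $S'\setminus S_1$ is at most $\mu_0/4$, so $\mu(S_1)\geq\mu_0/2>8\omega(S_1)$. Since $p=1/(Cn)$, each $u\in S_1$ has $c(u)\leq40L\mu(S_1)/(Cn)$, which gives~\eqref{eq:cost}.

\subsection{The general case}
Put $K=Ck^4q/100$. Then (P4) says that $e(G)\leq200\cdot2^kK|V|$, and that any $2^k$ disjoint sets covering at least half of $V$ span at least $K|V|$ edges in total.

\begin{lemma}\label{lem:odd}
There is a monochromatic spanning subgraph $R$ of maximum degree at most $K$ with $\fr_R(V)\geq10^{-7}C\omega(V)$.
\end{lemma}

\begin{proof}
Let $\theta=10^{-4}k^{-3}$. For a graph $J$ on $V$ and $x\in\{-1,1\}^V$, let $b_J(x)$ count the edges $uv$ of $J$ with $x_u=x_v$, and put $\Phi(J)=\sum_x2^{-b_J(x)}$. For each color $i$, choose a graph $J_i$ of color $i$ and maximum degree at most $K$ that minimizes $\Phi(J_i)(1-\theta)^{-e(J_i)}$. Comparison with the edgeless graph gives
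\[2^{-\fr_{J_i}(V)}\leq\Phi(J_i)\leq2^{|V|}(1-\theta)^{e(J_i)},\]
so $\fr_{J_i}(V)\geq\theta e(J_i)-|V|$. If $e(J_i)\geq K|V|/(8k)$ for some $i$, then $R=J_i$ is as required.

Suppose that there is no such $i$. Then the set $X$ of vertices that have degree $K$ in some $J_i$ has size at most $|V|/4$. Call an edge of $G-X$ \emph{ordinary} if it belongs to no $J_i$. Let $\nu_i$ be the probability measure on $\{-1,1\}^V$ proportional to $2^{-b_{J_i}(x)}$. An ordinary edge $uv$ of color $i$ can be added to $J_i$ without violating the degree bound, and this multiplies $\Phi(J_i)$ by $1-\nu_i(x_u=x_v)/2$. By minimality,
\[\nu_i(x_u=x_v)\leq2\theta.\]

Let $(g^i_v)_{v\in V}$ be a centered Gaussian vector with covariances $\mathbb E\,g^i_ug^i_v=\mathbb E_{\nu_i}x_ux_v$. Each coordinate has variance one. For an ordinary edge $uv$ of color $i$, the sum $g^i_u+g^i_v$ has variance $4\nu_i(x_u=x_v)\leq8\theta$. Call this edge \emph{exceptional} if $|g^i_u+g^i_v|\geq1/(4k)$, an event of probability at most $2e^{-39k}$. The expected number of exceptional edges is therefore at most $K|V|/20$.

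Let $Y$ be the set of vertices $v$ with $|g^i_v|<1/(8k)$ for some $i$. Then $\mathbb E|Y|\leq|V|/(4\sqrt{2\pi})<|V|/10$. By Markov's inequality, there is an outcome with $|Y|\leq|V|/4$ and at most $K|V|/2$ exceptional edges.

Partition $V\setminus(X\cup Y)$ into $2^k$ sets according to the signs of $g^1_v,\dots,g^k_v$. An edge inside one of these sets is exceptional or belongs to some $J_i$. So the sets cover at least half of $V$ and span at most $K|V|/2+K|V|/8$ edges, contradicting (P4).
\end{proof}

Take $R$ from Lemma~\ref{lem:odd}. Put $a=10^{-8}C$ and $\psi=10^{-6}k^{-4}$, so that $aq=\psi K$. Since $\Psi_a(V)>0$, Lemma~\ref{lem:decomp} gives a block $S_0$ with
\[\mu(S_0)\geq a\,\omega(S_0)=\psi K|S_0|.\]
By (P3), $2aq|S_0|\leq e_G(S_0,S_0)\leq16p|S_0|^2+2Lq|S_0|$. As $a\geq2L$, it follows that
\begin{equation}\label{eq:S0}
p|S_0|\geq aq/16\geq1\qquad\text{and}\qquad e_G(S_0,S_0)\leq32p|S_0|^2.
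\end{equation}

In the non-induced version we take $S_1=S_0$, so $\mu(S_1)>8\omega(S_1)$. Here $p\leq q/(Ck^4n)$, and~\eqref{eq:S0} gives $\mu(S_1)\geq\psi K\cdot aCk^4n/16\geq6Kn$. Since $R$ has maximum degree at most $K$, this proves~\eqref{eq:cost}.

In the induced version, let $S_1$ consist of the vertices of $S_0$ that have at most $64p|S_0|/\psi$ neighbors in $G[S_0]$. By~\eqref{eq:S0}, $|S_0\setminus S_1|\leq\psi|S_0|/2$. So~\eqref{eq:delete} gives $\mu(S_1)\geq\psi K|S_0|/2>8\omega(S_1)$. Since $p=1/(Ck^8n)$, the left side of~\eqref{eq:cost} is at most
\[
\frac{65Kp|S_0|}{\psi}\leq\frac{130p}{\psi^2}\,\mu(S_1)\leq\frac{\mu(S_1)}{6n}.
\]
This completes the proof of Theorem~\ref{thm:tech}.\qed

\section{Concluding remarks}

Like the results of~\cite{JKM}, Theorem~\ref{thm:tech} is a universality statement: neither the host graph nor the chosen color depends on the admissible graph.

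Some gaps remain. For fixed $k$, parts (ii) and (iii) of Theorem~\ref{thm:ind} are quadratic in $D$, while Proposition~\ref{prop:lower} is linear in $D$. We do not know which is correct. For odd cycles, Corollary~\ref{cor:cycles} leaves a factor polynomial in $k$, whose exponent we have not tried to optimize. It would be interesting to decide whether $\Rh(C_n,k)=\Theta(4^k)n$ for large odd $n$.

\appendix
\section{Proof of Proposition~\ref{prop:lower}}

Suppose that $G\longrightarrow(H^\sigma)_k$. The inner vertices of the paths of $H^\sigma$ span a matching of size at least $\sum_e(\sigma(e)-2)/2>\sum_e(\sigma(e)+1)/4\geq n/4$. So $H^\sigma$ has no vertex cover of size at most $n/4$.

Let $j=\lfloor k/2\rfloor$, and let $X$ be the set of vertices of $G$ of degree at least $j(D-1)$. By Vizing's theorem, $G-X$ is a union of $j(D-1)$ matchings. We can therefore color it with $j$ colors, each of maximum degree less than $D$. If $|X|\leq j\lfloor n/4\rfloor$, split $X$ into $j$ sets of size at most $n/4$, assign a new color to each set, and give every remaining edge the color of a set that it meets. No color then contains $H^\sigma$. Hence $|X|>j\lfloor n/4\rfloor$, and $e(G)\geq j^2(D-1)\lfloor n/4\rfloor/2$.

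Now suppose that $H^\sigma$ is not bipartite. By the first bound, we may assume that $k\geq3$. Let $j=2^{k-3}$, and let $X$ be the set of vertices of degree at least $jD$. Partition $V(G)\setminus X$ into $j$ parts with as few edges inside the parts as possible. Every vertex then has fewer than $D$ neighbors in its own part, and we give the edges inside these parts the first color. If $|X|\leq j(n-1)$, split $X$ into $j$ parts of size less than $n$, and give the edges inside them the second color. Label the $2^{k-2}$ parts by distinct binary strings of length $k-2$. Color each edge between two parts by the first coordinate in which their labels differ, so that the last $k-2$ colors are bipartite. Again no color contains $H^\sigma$. Hence $|X|>j(n-1)$, and $e(G)\geq4^{k-3}D(n-1)/2$.\qed

\end{document}
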